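\documentclass[11pt]{article}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\tH}{\tilde{\mathbb{H}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\rd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Kernel Backprojection by a Single Orthogonal Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

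\begin{document}
\maketitle

\begin{abstract}
Yun and Panaretos showed that the X-ray transform at a fixed orientation maps a Reproducing Kernel Hilbert Space (RKHS) onto the RKHS of an induced kernel, and that its adjoint is an isometric right inverse. We derive all parts of their theorem from one orthogonal projection, onto the graph of the transform $\sP$. Pairs $(f,g)$ in the graph satisfy $\sP f=g$, and the reproducing property forces pairs orthogonal to it to satisfy $\sP f=-g$. Nothing more is needed: the argument uses no membership criterion, no density of the generators, no extension by continuity, and no uniqueness theorem for RKHSs. It is valid for every kernel on whose RKHS the transform is defined, and it covers the $k$-plane transform without change.
\end{abstract}

\section{Introduction}

This article gives a simpler proof of the theorem on which Yun and Panaretos \cite{YP} base their approach to tomography through Reproducing Kernel Hilbert Spaces (RKHS). The idea is to study the \emph{graph} of the X-ray transform before knowing that the transform acts between the spaces in question. One orthogonal projection onto this graph then shows that it does, produces its adjoint, and proves that the adjoint is a right inverse.

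In Computerized Tomography, a function $f$ on the unit ball $\bB^{n}$ is observed through its integrals along parallel chords \cite{Nat}. An orientation $R \in SO(n)$ determines a family of such chords $L_{\vx}$, indexed by $\vx \in \bB^{n-1}$. The X-ray transform, and the kernel that it induces from a reproducing kernel $K$ on $\bB^{n}$, are
\begin{align}
    \sP_{R} f(\vx) &= \int_{L_{\vx}} f(\vz) \rd \vz, \label{eq:xray} \\
    \tilde{K}^{R}(\vx_{1},\vx_{2}) &= \int_{L_{\vx_{2}}} \int_{L_{\vx_{1}}} K(\vz_{1},\vz_{2}) \rd \vz_{1} \rd \vz_{2}. \label{eq:induced}
\end{align}
The central result of \cite{YP}, their Theorem 3.4, states that $\sP_{R}$ behaves like a Euclidean projection from the RKHS $\bH(K)$ onto the RKHS $\bH(\tilde{K}^{R})$. It is a contraction, its adjoint (the \emph{kernel backprojection}) is an explicit isometry, and $\sP_{R}\sP_{R}^{*}$ is the identity. Besides the original proof, two shorter routes are available from the general theory of reproducing kernels. Our argument compares with these three as follows.

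\begin{itemize}[leftmargin=*]
\item \textit{It needs no membership criterion}: The proof in \cite{YP} places $\sP_{R}f$ in $\bH(\tilde{K}^{R})$ by using both directions of the criterion that $f \in \bH(K)$ if and only if $c^{2}K - f \otimes f$ is positive semidefinite for some $c$ \cite[Theorem 3.11]{PR}. It goes on to construct an isometry, check that this is a right inverse, prove orthogonality by a variational argument, and identify the adjoint.

\hspace{5pt} Here, membership comes from projecting a pair $(f,0)$, and the right inverse and the adjoint come together from projecting a pair $(0,2g)$.

\item \textit{It involves no finite spans and no extension}: The shortest earlier argument known to us is of ``lurking isometry'' type \cite{AM}; see \cite[Proposition 6.1]{JT}, and \cite[Proposition 1]{CDT} for a variant. One compares two Gram forms, deduces that an isometry is well defined on finite combinations of generators, shows that these are dense, extends the isometry by continuity, and computes its adjoint.

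\hspace{5pt} We use the projection theorem, which that argument already needs for the density step, and dispense with the construction altogether. If the standard steps are left implicit, both arguments take only a few lines. The saving is in what those lines rest on.

\item \textit{It does not appeal to the uniqueness of an RKHS}: The range-space method \cite{Sai}, \cite[Theorem 4.21]{SC}, recently applied to Markov operators in \cite{CMPSW}, restricts the transform to the complement of its null space and transports the norm to the range. It then identifies this new Hilbert space with $\bH(\tilde{K}^{R})$ by the uniqueness part of the Moore--Aronszajn theorem, whose usual proof contains the density argument.

\hspace{5pt} We introduce no second norm, and the uniqueness theorem is a special case of our argument (Remark \ref{rem:unique}).
\end{itemize}

The tools are classical. Reading an adjoint off the orthogonal complement of a graph is due to von Neumann \cite{vN}; see \cite{ST} for operators not assumed to be densely defined. Aronszajn \cite[Section 6]{Aro} works in a direct sum of two RKHSs to describe the sum of two kernels. The vectors that represent the line integrals appear in \cite{YP} as Bochner integrals and in \cite{YCP} as Riesz representers. The step that we have not seen elsewhere is to use the sign relation \eqref{eq:sign} between the graph and its complement in place of the isometric extension.

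Section \ref{sec:prelim} fixes notation and lists the facts that we take for granted. Section \ref{sec:rkhs} states the theorem, explains the graph decomposition, and shows that our hypothesis includes that of \cite{YP}. Section \ref{sec:concl} treats other transforms. The proofs are collected in the appendix.

\section{Preliminaries}\label{sec:prelim}

We fix $n \ge 2$ and $R \in SO(n)$. All functions are real-valued, and our notation is close to that of \cite{YP}:
\begin{itemize}
    \item $\bB^{n}$ is the closed unit ball of $\bR^{n}$, and $[\vx:z] \in \bR^{n}$ is the vector $\vx \in \bR^{n-1}$ with $z \in \bR$ appended.
    \item $L_{\vx} := \{R^{\top}[\vx:z] : z^{2} \le 1-\|\vx\|^{2}\}$ is the chord over $\vx \in \bB^{n-1}$. Integrals over $L_{\vx}$ are taken with respect to one-dimensional Lebesgue measure.
    \item $\cN(\cdot)$ and $\cR(\cdot)$ stand for null space and range.
    \item $\bH_{1} \oplus \bH_{2}$ carries the inner product $\langle (f,g),(f',g') \rangle = \langle f,f' \rangle + \langle g,g' \rangle$.
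\end{itemize}

A Hilbert space of functions on a set $E$ is an RKHS with kernel $K$ if it contains the \emph{generators} $k_{\vz} := K(\cdot,\vz)$, $\vz \in E$, and each of its elements $f$ satisfies $f(\vz) = \langle f,k_{\vz} \rangle$. Every symmetric positive semidefinite $K$ admits such a space $\bH(K)$ \cite{Aro}. We need this only so that the spaces in the theorem exist.

The main argument rests on the \emph{projection theorem}: if $\bG$ is a closed subspace of a Hilbert space, then every vector is the sum of an element of $\bG$ and an element of $\bG^{\perp}$.

\section{RKHS Framework}\label{sec:rkhs}

Let $K$ be a reproducing kernel on $\bB^{n}$. Since $R$ is fixed, we abbreviate $\sP = \sP_{R}$, $\tilde{K} = \tilde{K}^{R}$ and $\bH = \bH(K)$. The theorem and the proposition of this section are proved in Appendix \ref{sec:proofs}.

\subsection{Setup}

We borrow the following term from \cite{FT}.

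\begin{definition}
The kernel $K$ is \emph{regular} if, for each $\vx \in \bB^{n-1}$, all elements of $\bH$ are integrable over $L_{\vx}$ and there is $\varphi_{\vx} \in \bH$ with
\begin{equation}\label{eq:feature}
    \sP f(\vx) = \langle f,\varphi_{\vx} \rangle, \quad f \in \bH.
\end{equation}
We then write $\varphi_{\vx} = \int_{L_{\vx}} k_{\vz} \rd \vz$.
\end{definition}

The statement in \cite{YP} involves the Bochner integrals $\int_{L_{\vx}} k_{\vz} \rd \vz$. Whenever these exist, they satisfy \eqref{eq:feature}, because inner products commute with Bochner integration. So $K$ is regular and $\varphi_{\vx}$ is the Bochner integral. This includes all continuous kernels, for which $\vz \mapsto k_{\vz}$ is continuous. Section \ref{ssec:regular} shows that the mere existence of \eqref{eq:induced} also implies regularity.

Let $K$ be regular. Taking $f = k_{\vz}$ in \eqref{eq:feature} gives
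\begin{equation}\label{eq:pointwise}
    \varphi_{\vx}(\vz) = \sP k_{\vz}(\vx) = \int_{L_{\vx}} K(\vz',\vz) \rd \vz'.
\end{equation}
Integrating over a second chord, we get $\tilde{K}(\vx_{1},\vx_{2}) = \sP\varphi_{\vx_{1}}(\vx_{2}) = \langle \varphi_{\vx_{1}},\varphi_{\vx_{2}} \rangle$. Hence $\tilde{K}$ is symmetric and positive semidefinite, and the generators $\tilde{k}_{\vx}$ of $\tH := \bH(\tilde{K})$ satisfy
\begin{equation}\label{eq:generator}
    \sP \varphi_{\vx} = \tilde{k}_{\vx}, \quad \vx \in \bB^{n-1}.
\end{equation}

\begin{theorem}[Yun and Panaretos {\cite[Theorem 3.4]{YP}}]\label{thm:main}
Let $K$ be regular. Then $\sP$ is a linear contraction of $\bH$ onto $\tH$, and $\sP^{*}$ is an isometry. It is the only bounded linear operator from $\tH$ to $\bH$ with
\begin{equation}\label{eq:adjoint}
    \sP^{*}\tilde{k}_{\vx} = \int_{L_{\vx}} k_{\vz} \rd \vz, \quad \vx \in \bB^{n-1},
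\end{equation}
or, in pointwise form,
\begin{equation}\label{eq:adjoint:pt}
    (\sP^{*}\tilde{k}_{\vx})(\vz) = \int_{L_{\vx}} K(\vz',\vz) \rd \vz' = \sP k_{\vz}(\vx), \quad \vx \in \bB^{n-1}, \ \vz \in \bB^{n}.
\end{equation}
Moreover, with $\bH_{R} := \cR(\sP^{*})$:
\begin{enumerate}
    \item $\sP\sP^{*}g = g$ for all $g \in \tH$.
    \item $\bH_{R}$ and $\cN(\sP)$ are the orthogonal complements of each other.
    \item The unique splitting of $f \in \bH$ along $\bH_{R} \oplus \cN(\sP)$ is $f = \sP^{*}\sP f + (f-\sP^{*}\sP f)$. In particular, $f \in \bH_{R}$ exactly when $f = \sP^{*}\sP f$.
    \item For $g \in \tH$, the solutions $f \in \bH$ of $\sP f = g$ form the set $\sP^{*}g + \cN(\sP)$, and
    \begin{equation*}
        \|g\| = \|\sP^{*}g\| = \min\{\|f\| : f \in \bH, \ \sP f = g\}.
    \end{equation*}
\end{enumerate}
\end{theorem}

\subsection{Graph Decomposition}

At the outset, $\sP f$ is only a function on $\bB^{n-1}$, not known to lie in $\tH$. We can nevertheless form
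\begin{equation}\label{eq:graph}
    \bG := \{(f,g) \in \bH \oplus \tH : \sP f = g\}.
\end{equation}
By \eqref{eq:generator}, $\bG$ contains the pair $(\varphi_{\vx},\tilde{k}_{\vx})$, whose inner product with any $(f,g)$ is $\sP f(\vx) + g(\vx)$. Therefore
\begin{equation}\label{eq:sign}
    \sP f = g \ \text{ for } (f,g) \in \bG, \qquad \sP f = -g \ \text{ for } (f,g) \in \bG^{\perp}.
\end{equation}
The proof of Theorem \ref{thm:main} consists in splitting $(f,0)$ and $(0,2g)$ along $\bG \oplus \bG^{\perp}$. The picture to keep in mind is that of the two diagonals of the plane, where $(0,2) = (1,1) + (-1,1)$.

\begin{remark}\label{rem:unique}
The proof uses only \eqref{eq:feature}, \eqref{eq:generator} and the reproducing property of $\tH$. It thus applies when $\bH$ and $\tH$ are any two RKHSs with the same kernel, $\sP f = f$ and $\varphi_{\vx} = k_{\vx}$. The conclusion is then that the two spaces have the same elements and the same norm, which is the uniqueness part of the Moore--Aronszajn theorem.
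\end{remark}

\subsection{Regular Kernels}\label{ssec:regular}

The only explicit assumption in \cite{YP} is that the integral \eqref{eq:induced} exists, which we read in the sense of Lebesgue. This does not make the integral in \eqref{eq:adjoint} a Bochner integral. Indeed, let $E_{1},E_{2},\dots$ be disjoint intervals of lengths $|E_{j}|>0$ in one chord $L$, and put $K = \sum_{j} (j|E_{j}|)^{-2}\, \mathbf{1}_{E_{j}} \otimes \mathbf{1}_{E_{j}}$. Then $K$ vanishes off $L \times L$, and
\begin{equation*}
    \int_{L}\int_{L} |K| = \sum_{j} j^{-2} < \infty, \qquad \int_{L} \|k_{\vz}\| \rd \vz = \sum_{j} j^{-1} = \infty.
\end{equation*}
For such kernels, \eqref{eq:adjoint} has to be understood in the weak sense of \eqref{eq:feature}. The next proposition is needed only in this case.

\begin{proposition}\label{prop:regular}
The kernel $K$ is regular under either of the following conditions:
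\begin{enumerate}
    \item $\sP$ is defined on $\bH$, that is, every $f \in \bH$ is integrable over every $L_{\vx}$.
    \item $K$ is Lebesgue integrable over $L_{\vx} \times L_{\vx}$ for every $\vx \in \bB^{n-1}$.
\end{enumerate}
\end{proposition}

By (2), Theorem \ref{thm:main} covers all the kernels allowed in \cite{YP}. By (1), it holds whenever the operator that it describes is defined. For separable $\bH$, the proposition follows from the results of Carmeli, De Vito and Toigo \cite{CDT}. We use their closed graph and truncation arguments, adjusted so that separability is not required.

\section{Concluding Remarks}\label{sec:concl}

No step depends on the sets $L_{\vx}$ being one-dimensional or parallel. Taking them to be the $k$-dimensional slices of $\bB^{n}$ over $\vx \in \bB^{n-k}$ proves the theorem for the $k$-plane transform \cite[Theorem 6.1]{YP}, and in particular for the Radon transform.

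One may also index the chords by any set of pairs $(R,\vx)$. For finitely many orientations and mesh points, $\tilde{K}$ is the Gram matrix $\mathbf{W}$ of \cite{YP}, and $\tH$ is its column space with the inner product $\langle \mathbf{W}\alpha,\mathbf{W}\beta \rangle = \alpha^{\top}\mathbf{W}\beta$. Theorem \ref{thm:main} then identifies this space isometrically with the span of the backprojected generators, which is the isomorphism behind the representer theorem of \cite{YP}.

\appendix
\section{Proofs of theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The subspace $\bG$ in \eqref{eq:graph} is closed, since it is defined by the continuous linear equations $\langle f,\varphi_{\vx} \rangle = \langle g,\tilde{k}_{\vx} \rangle$, $\vx \in \bB^{n-1}$. By the projection theorem and \eqref{eq:sign}, every element of $\bH \oplus \tH$ can be written as
\begin{equation*}
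    (u,\sP u) + (v,-\sP v), \qquad (u,\sP u) \in \bG, \quad (v,-\sP v) \in \bG^{\perp}.
\end{equation*}
For the element $(f,0)$, this gives $\sP f = \sP u + \sP v \in \tH$. So $\sP$ maps $\bH$ into $\tH$, and $(f,\sP f) \in \bG$ for all $f \in \bH$. For the element $(0,2g)$, it gives $v = -u$ and $\sP u = g$. The second summand is then $(-u,g)$, and its orthogonality to $\bG$ reads
\begin{equation}\label{eq:duality}
    \langle f,u \rangle = \langle \sP f,g \rangle, \quad f \in \bH.
\end{equation}
Choosing $f = u$ yields $\|u\| = \|g\|$. Choosing $g = \sP f$ then yields $\|\sP f\|^{2} \le \|f\| \, \|\sP f\|$, so $\sP$ is a contraction. Now \eqref{eq:duality} says that $u = \sP^{*}g$. Thus $\sP^{*}$ is an isometry, (1) holds, and $\sP$ is onto.

With $g = \tilde{k}_{\vx}$, the right side of \eqref{eq:duality} is $\langle f,\varphi_{\vx} \rangle$, so $\sP^{*}\tilde{k}_{\vx} = \varphi_{\vx}$. This is \eqref{eq:adjoint}, which is equivalent to \eqref{eq:adjoint:pt} by \eqref{eq:pointwise}. If a bounded linear $T$ also satisfies $T\tilde{k}_{\vx} = \varphi_{\vx}$ for all $\vx$, then $T^{*}f(\vx) = \langle f,\varphi_{\vx} \rangle = \sP f(\vx)$, so $T = \sP^{*}$.

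Finally, $\bH_{R} \perp \cN(\sP)$ by \eqref{eq:duality}, and $f - \sP^{*}\sP f \in \cN(\sP)$ by (1). Hence $\bH$ is the orthogonal sum of $\bH_{R}$ and $\cN(\sP)$, which gives (2) and (3). By (1) again, $\sP f = g$ if and only if $f - \sP^{*}g \in \cN(\sP)$. In that case $\|f\|^{2} = \|g\|^{2} + \|f - \sP^{*}g\|^{2}$, which gives (4).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:regular}]
Fix a chord $L = L_{\vx}$. By the Riesz representation theorem, it suffices to show that restriction to $L$ is a bounded map from $\bH$ to $\cL_{1}(L)$.
\begin{enumerate}[leftmargin=*]
\item A sequence that converges in $\bH$ converges pointwise, and one that converges in $\cL_{1}(L)$ has a subsequence converging almost everywhere to the same limit. So the restriction map has a closed graph, and it is bounded by the closed graph theorem.

\item The elements of $\bH$ that are Lebesgue measurable on $L$ form a closed subspace $\bV$. By Fubini's theorem, $k_{\vz} \in \bV$ for almost all $\vz \in L$. An element of $\bV^{\perp}$ therefore vanishes almost everywhere on $L$, so it lies in $\bV$ and is zero. Hence $\bV = \bH$.

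For an integer $m \ge 1$, let $S_{m} := \{\vz \in L : \|k_{\vz}\| \le m\}$. Let $A_{m} \subset L$ be a measurable hull of $S_{m}$, that is, a measurable superset such that all measurable subsets of $A_{m} \setminus S_{m}$ are null. Each $h \in \bH$ satisfies $|h| \le m\|h\|$ on $S_{m}$, hence almost everywhere on $A_{m}$.

Given $f \in \bH$, put $s := \operatorname{sign}(f) \mathbf{1}_{A_{m}}$. The functional $h \mapsto \int_{L} s h$ is bounded on $\bH$, so it equals $\langle \cdot,w \rangle$ for some $w \in \bH$. Taking $h = w$, and using $w(\vz) = \langle k_{\vz},w \rangle = \int_{L} s k_{\vz}$, we obtain
\begin{equation*}
    \|w\|^{2} = \int_{L}\int_{L} s(\vz_{1}) s(\vz_{2}) K(\vz_{1},\vz_{2}) \rd \vz_{1} \rd \vz_{2} \le \int_{L}\int_{L} |K| =: C.
\end{equation*}
Therefore $\int_{A_{m}} |f| = \langle f,w \rangle \le \sqrt{C}\,\|f\|$. Each point of $L$ lies in $A_{m}$ for all large $m$, so Fatou's lemma gives $\int_{L} |f| \le \sqrt{C}\,\|f\|$. \qedhere
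\end{enumerate}
\end{proof}

\end{document}
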